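\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb,amsmath}
\def\Pic{\mathrm{Pic}}
\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\M{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{{\it Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}

\begin{document}

\title{Unions of lines and the Petri map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P^1_{g,n}\subset \M_g$, $g\ge 3$, be the locus of curves carrying a pencil of degree $n$ with non-injective Petri map. We give a short proof of the theorem of Bruno and Sernesi that some divisorial component of $P^1_{g,n}$ has closure meeting $\Delta_0$, and we show that this conclusion holds exactly for $g+1\le 2n\le 3g-5$. The proof is a count of parameters at one explicit stable curve made of $n$ lines.
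\end{abstract}

\section{Introduction}

This note concerns the complex curves on which some pencil violates the Petri condition. Let $C$ be a projective nonsingular connected curve of genus $g\ge 3$. A \emph{pencil} of degree $n$ on $C$, or $g^1_n$, is given by an invertible sheaf $L$ of degree $n$ and a two-dimensional subspace $V\subset H^0(L)$. Multiplication of sections defines its \emph{Petri map}
\[
\mu_0(L,V): V\otimes H^0(\omega_CL^{-1})\longrightarrow H^0(\omega_C).
\]
The curves on which this map has a non-zero kernel for some $g^1_n$ form the \emph{Petri locus} $P^1_{g,n}\subset\M_g$, a proper closed subset by Gieseker's theorem \cite{dG82}. We write $\rho(g,1,n)=2n-2-g$ for the Brill-Noether number, and $\Delta_0\subset\overline{\M}_g$ for the divisor of stable curves with a non-separating node.

For $\rho(g,1,n)\ge 0$ and $n\le g-1$, a divisorial component of $P^1_{g,n}$ was constructed by Farkas \cite{gF05}, through an induction based on limit linear series, and later by Castorena and Teixidor \cite{CT08}. Series of higher dimension are treated in \cite{gF10,BS11a}. In \cite[Theorem 1.1]{BS11b} Bruno and Sernesi state that, for $g,n\ge 3$ and $\rho(g,1,n)\ge 0$, there is a divisorial component whose closure meets $\Delta_0$. Their argument studies a family of curves on the symmetric square of a curve of genus $g-1$, and it relies on theorems of Steffen \cite{fS98} and of Eisenbud and Harris \cite{EH83}. For $n\le g-1$ one could also combine the theorem of Farkas with the bound of Diaz \cite{sD87} on complete families of curves of compact type.

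Using none of these results, we prove:

\begin{theorem}\label{T:main}
Let $g\ge 3$. If
\begin{equation}\label{E:range}
g+1\le 2n\le 3g-5
\end{equation}
then $P^1_{g,n}$ has a divisorial component whose closure meets $\Delta_0$, and even contains an irreducible curve with exactly one node. For all other values of $n$ the locus $P^1_{g,n}$ has no divisorial component.
\end{theorem}

The first inequality in (\ref{E:range}) says that $\rho(g,1,n)\ge -1$. The second is automatic for $n\le g-1$. It does not appear in the statement of \cite{BS11b}, but it cannot be dropped: for instance $\rho(3,1,3)=1$, while $P^1_{3,3}=P^1_{3,1}=\emptyset$ by Lemma \ref{L:pencil}(iii) below. Thus Theorem \ref{T:main} proves the statement of Bruno and Sernesi for every pair $(g,n)$ for which it is true.

The Petri condition fails when a non-zero differential vanishes doubly at the poles of a non-constant function. Counting equations, we find that such pairs (function up to an additive constant, differential) depend on at least $3g-1$ parameters as the curve varies. We then exhibit a union of $n$ lines on which these pairs exist and depend on only three parameters. So the curves that carry them have at least $3g-4$ moduli, and a first-order argument shows that they fill neither $\M_g$ nor a boundary divisor.

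The plan of smoothing an isolated non-Petri pencil by a dimension estimate is that of \cite{gF05} and \cite[\S 8]{BS11b}. The simplification lies in the explicit curve, which replaces the induction and the existence theorems, and in the elementary form of the estimate. The first-order argument is the one used for pencils by Arbarello and Cornalba \cite{AC81}, applied here to nodal curves as well. Attaching a line at three points is the case $r=1$ of Sernesi's method \cite{eS84} of attaching $(r+2)$-secant rational normal curves in $\P^r$. The finiteness of square roots of a line bundle is used to isolate a non-Petri series also in \cite{gF10}, on an elliptic tail.

In \S\ref{S:pencils} we express the Petri condition by means of functions and differentials. These are parametrized in \S\ref{S:scheme}. The union of lines is described in \S\ref{S:lines}, and Theorem \ref{T:main} is deduced in \S\ref{S:main}.

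\section{Pencils and differentials}\label{S:pencils}

We need the base-point free pencil trick in the following form.

\begin{lemma}\label{L:pencil}
Let $C$ be a nonsingular curve of genus $g$.
\begin{itemize}
\item[(i)] If a non-constant rational function $f$ on $C$ has polar divisor $D$ of degree $n$, and $H^0(\omega_C(-2D))\ne 0$, then $[C]\in P^1_{g,n}$.
\item[(ii)] If $[C]\in P^1_{g,n}$, there is a non-constant rational function on $C$ whose polar divisor $D$ is reduced, has degree $\le n$, and satisfies $H^0(\omega_C(-2D))\ne 0$.
\item[(iii)] $P^1_{g,n}$ is closed in $\M_g$ and equals $P^1_{g,2g-2-n}$.
\end{itemize}
\end{lemma}

\proof (i) If $0\ne\eta\in H^0(\omega_C(-2D))$, then $1\otimes f\eta-f\otimes\eta$ is a non-zero element of the kernel of $\mu_0(\O_C(D),\langle 1,f\rangle)$.

(ii) Write a non-zero element of $\ker\mu_0(L,V)$ as $s_0\otimes t_1-s_1\otimes t_0$, where $s_0,s_1$ is a general basis of $V$. Then $f=s_1/s_0=t_1/t_0$ has at most $n$ poles, all simple. The differentials $\eta=s_0t_0\ne 0$ and $f^2\eta=s_1t_1$ are both regular, so $\eta$ vanishes doubly at these poles.

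(iii) The sections $t_0,t_1$ above are independent, since $f$ is not constant. Hence $[C]\in P^1_{g,n}$ if and only if there are pencils $(L,V)$ and $(\omega_CL^{-1},V')$, of degrees $n$ and $2g-2-n$, such that $V\otimes V'\to H^0(\omega_C)$ is not injective. This condition is symmetric in the two pencils. It is closed because, in a family of nonsingular curves, pairs of residual pencils are parametrized by a scheme proper over the base. \qed

\section{The schemes $Z_n$}\label{S:scheme}

We recall some standard facts on stable curves (see \cite{DM69} and \cite[Ch. XI, XII]{ACG11}). Any stable curve of genus $g$ is a fibre of a \emph{modular family} $\X\to B$. This is a family of stable curves over a nonsingular irreducible variety of dimension $3g-3$, with bijective Kodaira-Spencer map at each point. The induced morphism $\beta:B\to\overline{\M}_g$ has finite fibres. The locus $B_\delta\subset B$ of curves with exactly $\delta$ nodes is nonsingular of pure codimension $\delta$, and $B\setminus B_0$ is a divisor. The tangent space to $B_\delta$ at a point with fibre $C$ is the space $H^1(C,T_C)$ of locally trivial first-order deformations, where $T_C=\mathcal{H}om(\Omega^1_C,\O_C)$.

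Fix a modular family and an integer $n\ge 1$. Let $E$ be the variety of all $(b,p_1,\dots,p_n,v,\eta)$, where:
\begin{itemize}
\item $b\in B$, and $p_1,\dots,p_n$ are distinct nonsingular points of $C=\X(b)$ such that $D=p_1+\cdots+p_n$ is ample, i.e. meets every component of $C$;
\item $v\in H^0(\O_D(D))$ is a polar part which is non-zero at each $p_i$;
\item $0\ne\eta\in H^0(\omega_C)$.
\end{itemize}
It is open in a vector bundle of rank $n+g$ over the nonsingular variety of the $(b,p_1,\dots,p_n)$, so it has pure dimension $4g-3+2n$. Let $\partial:H^0(\O_D(D))\to H^1(\O_C)$ be the coboundary map of
\[
0\longrightarrow\O_C\longrightarrow\O_C(D)\longrightarrow\O_D(D)\longrightarrow 0.
\]
We define the closed subscheme $Z_n\subset E$ by the equations
\begin{equation}\label{E:Z}
\partial v=0,\qquad \eta_{|2p_2+\cdots+2p_n}=0,
\end{equation}
and we call $\pi:Z_n\to B$ the projection. Observe that no condition is imposed on $\eta$ at $p_1$.

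\begin{lemma}\label{L:Z}
\begin{itemize}
\item[(i)] Every irreducible component of $Z_n$ has dimension $\ge 3g-1$.
\item[(ii)] A point of $E$ lies in $Z_n$ if and only if $v$ is the polar part of a finite morphism $f:C\to\P^1$ with polar divisor $D$, and $\eta\in H^0(\omega_C(-2D))$. The function $f$ is unique up to an additive constant.
\end{itemize}
\end{lemma}

\proof (i) The left-hand sides of (\ref{E:Z}) are sections of vector bundles on $E$ of ranks $g$ and $2n-2$, and
\[
(4g-3+2n)-g-(2n-2)=3g-1.
\]

(ii) The equation $\partial v=0$ says that $v$ is the polar part of some $f\in H^0(\O_C(D))$, unique up to a constant. Such an $f$ has a simple pole at each $p_i$, so it is non-constant on every component. It remains to see that (\ref{E:Z}) forces $\eta$ to vanish doubly at $p_1$. By the residue theorem $H^0(\omega_C(p_1))=H^0(\omega_C)$. Applying this to $f\eta$ we get $\eta(p_1)=0$. We can then apply it to $f^2\eta$, and we get a double zero. \qed

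\begin{prop}\label{P:generic}
For each $\delta\ge 0$ the constructible set $\pi(Z_n)\cap B_\delta$ has dimension $\le 3g-4-\delta$.
\end{prop}

\proof Otherwise some locally closed subvariety of $Z_n$ dominates a component of $B_\delta$. By generic smoothness it has a point $w$ such that every tangent vector to $B_\delta$ at $\pi(w)$ lifts to a tangent vector to $Z_n$ at $w$. Let $C,D,f,\eta$ correspond to $w$, and let $\xi\in H^1(T_C)$. A lift of $\xi$ extends $D$ and $v$ to the first-order deformation $C_\xi$, preserving the equation $\partial v=0$. Hence $f$ extends to a morphism $C_\xi\to\P^1$.

Now $C_\xi$ is glued from trivial deformations of affine open sets $U_i\subset C$ by a cocycle $\{\xi_{ij}\}$ representing $\xi$. On $U_i$ the extension of $f$ is given by a section $u_i$ of $f^*T_{\P^1}$, and these sections satisfy $u_i-u_j=df(\xi_{ij})$. Since $\xi$ is arbitrary, the map
\[
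H^1(df):H^1(T_C)\longrightarrow H^1(f^*T_{\P^1})=H^1(\O_C(2D))
\]
is zero. It is also surjective, because $C$ is a curve and the cokernel of $df:T_C\to f^*T_{\P^1}$ has finite support. Thus $H^1(\O_C(2D))=0$. By Serre duality $H^0(\omega_C(-2D))=0$, which contradicts $\eta\ne 0$. \qed

\begin{corollary}\label{C:GP}
$P^1_{g,n}\ne\M_g$.
\end{corollary}

\proof By Lemmas \ref{L:pencil}(ii) and \ref{L:Z}(ii), $\beta^{-1}(P^1_{g,n})$ is contained in the union of the images of $Z_1,\dots,Z_n$. By the proposition these do not cover $B_0$. \qed

\section{A union of lines}\label{S:lines}

\emph{Throughout this section $g+1\le 2n\le 2g-2$.} Put
\[
m=2n+1-g\ge 2,\qquad k=g-1-n\ge 0.
\]
Choose $2m+3k$ distinct complex numbers, forming $m$ pairs $\{a_i,-a_i\}$, $i\in\mathbb{Z}/m$, and $k$ triples $S_1,\dots,S_k$. Take copies $Y_i$ ($i\in\mathbb{Z}/m$) and $R_1,\dots,R_k$ of $\P^1$, each with affine coordinate $z$. Identifying points with the same coordinate, glue
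\begin{center}
$Y_i$ to $Y_{i+1}$ at the two points $\pm a_i$, \qquad $R_j$ to $Y_1$ at the three points of $S_j$.
\end{center}
Let $X$ be the resulting nodal curve, and let $Y=\bigcup Y_i\subset X$. (If $m=2$, the lines $Y_1$ and $Y_2$ meet at four points.) The curve $X$ is stable and has no separating node. It has $m+k=n$ components and $2m+3k$ nodes, so its genus is $m+2k+1=g$. Choose a modular family with $\X(b_0)=X$ for some $b_0\in B$.

\begin{prop}\label{P:fibre}
The fibre $\pi^{-1}(b_0)\subset Z_n$ is non-empty and has dimension $\le 3$. At each of its points $h^0(\O_X(D))=2$.
\end{prop}

\proof The coordinate $z$ defines a finite morphism $X\to\P^1$ whose poles are the $n$ points at infinity. Let $\eta$ be zero on each $R_j$, and let
\[
\eta_{|Y_i}=\frac{dz}{z^2-a_i^2}-\frac{dz}{z^2-a_{i-1}^2}
=\frac{(a_i^2-a_{i-1}^2)\,dz}{(z^2-a_i^2)(z^2-a_{i-1}^2)}.
\]
The first expression shows that the two residues at each node are opposite, so that $\eta\in H^0(\omega_X)$. The second shows that $\eta$ is non-zero and vanishes doubly at infinity. Hence the fibre is non-empty.

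Now take any point of the fibre, with its $D,v,f,\eta$. Since $D$ has degree $n$ and meets all the $n$ components, it has degree one on each of them. Put $A=\O_X(D)_{|Y}$.

A section of $\O_X(D)$ or of $A$ that vanishes on one line has at least two zeros on each adjacent line, and therefore vanishes identically. So both spaces of sections inject into $H^0(Y_1,\O(1))$, and both have basis $1,f$. In particular $A$ determines $f_{|Y}$ up to an automorphism of $\P^1$. In turn $f_{|Y}$ determines $f$, because the isomorphism $f_{|R_j}:R_j\to\P^1$ is fixed by its values at three points. Thus \emph{$A$ determines the pencil $|D|$.}

The sheaf $\omega_X(-2D)$ has degree $-1$ on $R_j$, so $\eta$ vanishes on $R_j$ and has no residue at the nodes lying on it. Therefore $\eta$ is a non-zero section of $\omega_YA^{-2}$. This sheaf has degree zero on each component of the connected curve $Y$, so a non-zero section of it vanishes nowhere. It follows that $D$ determines $\eta$ up to a scalar, and that
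\[
A^2\cong\omega_Y.
\]
The torus $\Pic^0(Y)\cong(\C^*)^{m+1}$ has finitely many points of order two, so \emph{there are finitely many possibilities for $A$.}

We conclude that $D$ belongs to one of finitely many pencils, and so $(p_1,\dots,p_n)$ depends on at most one parameter. Once $D$ is given, $v$ and $\eta$ lie in the one-dimensional spaces $H^0(\O_X(D))/\C$ and $H^0(\omega_X(-2D))$. The total is at most three parameters. \qed

\section{Proof of Theorem \ref{T:main}}\label{S:main}

\proof The substitution $n\mapsto 2g-2-n$ preserves both the condition (\ref{E:range}) and, by Lemma \ref{L:pencil}(iii), the locus $P^1_{g,n}$. So we may assume $n\le g-1$.

Suppose first that $2n\le g$. A curve in $P^1_{g,n}$ is a cover of $\P^1$ of degree $\le n$, hence with at most $2g+2n-2$ branch points. By Riemann's count such curves depend on at most $2g+2n-5\le 3g-5$ moduli, and there is no divisorial component.

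Suppose now that $2n\ge g+1$, and take $X=\X(b_0)$ as in \S\ref{S:lines}. After shrinking $B$, no fibre of the family has a separating node. Choose $w_0\in\pi^{-1}(b_0)$ and an irreducible component $W$ of $Z_n$ through $w_0$. Lemma \ref{L:Z}(i), Proposition \ref{P:fibre} and the theorem on the dimension of fibres give
\[
\dim\pi(W)\ge\dim W-3\ge 3g-4.
\]
By Proposition \ref{P:generic} the part of $\pi(W)$ outside $B_0$ has dimension $\le 3g-5$. So the open set $W_0=W\cap\pi^{-1}(B_0)$ is dense in $W$. The closure $P$ of $\beta\pi(W_0)$ in $\M_g$ is then irreducible of dimension $\ge 3g-4$, and it is contained in $P^1_{g,n}$ by Lemmas \ref{L:Z}(ii) and \ref{L:pencil}. By Corollary \ref{C:GP} it is a divisorial component of $P^1_{g,n}$. Its closure in $\overline{\M}_g$ contains $\beta\pi(W)$, and in particular the point $[X]\in\Delta_0$.

Finally, let $W'$ be a component of $W\setminus W_0$ through $w_0$. Since $B\setminus B_0$ is locally defined by one equation, $\dim W'\ge 3g-2$, and as above $\dim\pi(W')\ge 3g-5$. By Proposition \ref{P:generic} the set $\pi(W')$ is not contained in $\bigcup_{\delta\ge 2}B_\delta$, so it meets $B_1$. This gives a curve in the closure of $P$ with a single node. The node is non-separating, so the curve is irreducible. \qed

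\begin{remark}\rm
By Proposition \ref{P:fibre} and semicontinuity, $h^0(\O_C(D))=2$ at the general point of $W$. Hence for $g+1\le 2n\le 2g-2$ the general curve of $P$ has a \emph{complete and base-point free} $g^1_n$ with non-injective Petri map. In particular the argument also proves the existence theorem of \cite{gF05}, which is stated for base-point free pencils.
\end{remark}

\end{document}
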